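# Adequacy for guarded FPC from termination between ticks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Møgelberg and Paviotti proved, inside guarded dependent type theory, that their model of the language FPC is computationally adequate. Their proof uses a guarded recursive logical relation between syntax and semantics. We show that no such relation is needed. A program always reaches either a value or an unfold–fold step. This follows from Tait's argument for simple types, without ever looking inside a recursive type. Adequacy then follows from soundness by induction on the number of steps. The model, the statement and the type theory are unchanged. We also give a shorter proof of their extensional adequacy theorem.

## 1. Introduction

FPC is the simply typed λ-calculus with sums, products and unrestricted recursive types. Møgelberg and Paviotti [MP] interpret call-by-name FPC in guarded dependent type theory, GDTT [B+]. In their model each unfold–fold reduction, which we call a *tick*, appears as a delay $\delta$. All other reductions are invisible. Their main theorem is the following; the notation is recalled in §2.

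**Theorem A** (intensional adequacy, [MP, Theorem 5.5]). *For every closed term $M:1$ and every natural number $k$,*
$$M\Rightarrow^k\langle\rangle\quad\text{iff}\quad ⟦M⟧=\delta^k(\eta\,{*}).$$

From it they derive a second theorem, about a relation $\approx$ on the model that ignores finite delays (see §5).

**Theorem B** (extensional adequacy, [MP, Theorem 6.16]). *If $\Gamma\vdash M,N:\tau$ and $\forall\kappa.\ ⟦M⟧\approx_{\Gamma,\tau}⟦N⟧$, then $M$ and $N$ are contextually equivalent.*

### Previous proofs

To our knowledge, the proof in [MP] is still the simplest known proof of Theorem A. It extends the method used for PCF by Paviotti, Møgelberg and Birkedal [PMB], whose model is a synthetic version of Escardó's [E]. One defines a relation between denotations and terms by guarded recursion, proves closure properties for it, and shows that every term is related to its denotation.

Later work on related languages keeps a relation of this kind. Examples are the treatment of probabilistic FPC by Stassen et al. [S+], where it also serves to prove program equivalences, and the 2026 Lean development of Stepanenko, Bahr and Møgelberg [SBM, Theorem 6.2]. Goncharov et al. [G+] prove a general adequacy theorem with respect to strong bisimilarity, for models that record every transition. It does not apply here, since this model does not record β-steps.

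### What is new

We reduce Theorem A to a purely syntactic fact: evaluation cannot run forever without ticking (Lemma 1). Recursive types cause no difficulty in proving this, because the only way to open a $\mathsf{fold}$ is to tick, and then there is nothing left to prove.

Both proofs need the model and its soundness. The table compares what they need beyond that.

| | [MP, §5] | This paper, §3 |
|---|---|---|
| Auxiliary notion | relation between denotations and terms | predicate on terms |
| Its definition | guarded recursion and recursion on types | recursion on types |
| Its closure properties | three lemmas, with three inductions on types | two immediate observations |
| Proofs by guarded recursion | four | none |
| Reasoning with delayed substitutions | yes | no |
| Determinism of reduction | used | not used |

The whole proof of Theorem A, including soundness, is in §3. Section 4 removes the one other use of the syntax–semantics relation in [MP], and §5 proves Theorem B. We take only definitions from [MP] and assume none of its lemmas about FPC. As in [MP], we work informally in GDTT with inductive types.

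The techniques are classical. Lemma 1 uses Tait's computability method [T]. Deducing adequacy from soundness and termination is standard for languages without recursion; see, for example, [PP]. Making steps visible in order to prove adequacy is an idea found in Levy [L], and Devesas Campos and Levy [DL] reduce adequacy to syntax in a different way. Our contribution is to observe that the argument for terminating languages applies to full FPC, one tick at a time, and gives exactly the guarded statement.

## 2. Definitions

### The type theory

GDTT is an extensional constructive type theory. "Or" and "for some" mean $+$ and $\Sigma$, and "iff" means that there are maps in both directions.

The later modality $\triangleright$ is indexed by a clock $\kappa$, which we leave implicit. It is a functor, so implications can be applied under $\triangleright$. There is a map $\mathsf{next}:A\to\triangleright A$ with
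$$\triangleright f\,(\mathsf{next}\,x)=\mathsf{next}(f\,x),\qquad (\mathsf{next}\,x=\mathsf{next}\,y)\ \text{ iff }\ \triangleright(x=y).$$
Guarded recursion is the operator $\mathsf{fix}:(\triangleright A\to A)\to A$, with $\mathsf{fix}\,f=f(\mathsf{next}(\mathsf{fix}\,f))$. As a proof principle it is called Löb induction.

### The language

Types, terms and frames are given by the following grammar, where $i\in\{1,2\}$.
$$
\begin{aligned}
\tau&::=\alpha\mid 1\mid\tau_1+\tau_2\mid\tau_1\times\tau_2\mid\sigma\to\tau\mid\mu\alpha.\tau\\
M&::=x\mid\langle\rangle\mid\mathsf{in}_i\,M\mid\langle M_1,M_2\rangle\mid\lambda x.M\mid\mathsf{fold}\,M\mid F[M]\\
F&::=[\cdot]\,N\mid\mathsf{pr}_i\,[\cdot]\mid\mathsf{case}\ [\cdot]\ \mathsf{of}\ x.P_1;\,x.P_2\mid\mathsf{unfold}\,[\cdot]
\end{aligned}
$$
We write $\mu$ for a closed type $\mu\alpha.\tau$, and $\mu'$ for its unfolding $\tau[\mu/\alpha]$. The typing rules are the usual simply typed ones over closed types, together with two more: $\mathsf{fold}\,M:\mu$ if $M:\mu'$, and $\mathsf{unfold}\,M:\mu'$ if $M:\mu$. Terms always come with a typing derivation, which substitution and reduction carry along.

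A *program* is a closed term. A *value* is a program of the form $\langle\rangle$, $\mathsf{in}_i\,N$, $\langle N_1,N_2\rangle$, $\lambda x.P$ or $\mathsf{fold}\,N$. Reduction is generated by the four contractions
$$
\begin{aligned}
(\lambda x.P)\,N&\to^0P[N/x], &\qquad \mathsf{case}\ (\mathsf{in}_i\,N)\ \mathsf{of}\ x.P_1;\,x.P_2&\to^0P_i[N/x],\\
\mathsf{pr}_i\langle N_1,N_2\rangle&\to^0N_i, & \mathsf{unfold}(\mathsf{fold}\,N)&\to^1N,
\end{aligned}
$$
and the rule that $M\to^jN$ implies $F[M]\to^jF[N]$.

Write $M\to^k_*N$ for a finite reduction sequence whose labels sum to $k$. Write $M\rightsquigarrow N$ if $M\to^0_*M'\to^1N$ for some $M'$. The guarded reduction relation of Theorem A is defined by
$$
\begin{aligned}
M\Rightarrow^0P&\quad\text{iff}\quad M\to^0_*P,\\
M\Rightarrow^{k+1}P&\quad\text{iff}\quad M\rightsquigarrow N\text{ and }\triangleright(N\Rightarrow^kP)\text{ for some }N.
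\end{aligned}
$$

### The model

Let $LA=A+\triangleright LA$, with injections $\eta$ and $\theta$. For any map $\theta:\triangleright B\to B$, put $\delta=\theta\circ\mathsf{next}$. Injections into a sum are injective and have disjoint images, so in $LA$
$$\eta\,a\neq\delta x,\qquad\qquad \delta x=\delta y\ \text{ iff }\ \triangleright(x=y).\tag{1}$$
Given $\theta:\triangleright B\to B$, a map $f:A\to B$ extends by guarded recursion to $\hat f:LA\to B$ with
$$\hat f(\eta\,a)=f\,a,\qquad\hat f(\theta u)=\theta(\triangleright\hat f\,u).\tag{2}$$

Closed types are interpreted so that
$$
\begin{gathered}
⟦1⟧=L1,\qquad ⟦\tau_1+\tau_2⟧=L(⟦\tau_1⟧+⟦\tau_2⟧),\qquad ⟦\mu⟧=\triangleright⟦\mu'⟧,\\
⟦\tau_1\times\tau_2⟧=⟦\tau_1⟧\times⟦\tau_2⟧,\qquad ⟦\sigma\to\tau⟧=⟦\sigma⟧\to⟦\tau⟧.
\end{gathered}
$$
Each carries a map $\theta_\tau:\triangleright⟦\tau⟧\to⟦\tau⟧$. At unit and sum types this is the injection $\theta$. At product, function and recursive types it is defined by
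$$\pi_i(\theta u)=\theta(\triangleright\pi_i\,u),\qquad \mathrm{ev}_a(\theta u)=\theta(\triangleright\mathrm{ev}_a\,u),\qquad\theta_\mu=\triangleright\theta_{\mu'},\tag{3}$$
where $\mathrm{ev}_a\,f=f\,a$. The appendix recalls why these types and maps exist.

A term is interpreted in an environment $\gamma$ as follows, where $\iota_1,\iota_2$ are the sum injections.
$$
\begin{aligned}
⟦x⟧\gamma&=\gamma(x) &\qquad ⟦\langle\rangle⟧\gamma&=\eta\,{*}\\
⟦\lambda x.P⟧\gamma&=\lambda a.\,⟦P⟧(\gamma,x\mapsto a) & ⟦M\,N⟧\gamma&=(⟦M⟧\gamma)(⟦N⟧\gamma)\\
⟦\langle M_1,M_2\rangle⟧\gamma&=(⟦M_1⟧\gamma,⟦M_2⟧\gamma) & ⟦\mathsf{pr}_i\,M⟧\gamma&=\pi_i(⟦M⟧\gamma)\\
⟦\mathsf{fold}\,M⟧\gamma&=\mathsf{next}(⟦M⟧\gamma) & ⟦\mathsf{unfold}\,M⟧\gamma&=\theta_{\mu'}(⟦M⟧\gamma)\\
⟦\mathsf{in}_i\,M⟧\gamma&=\eta(\iota_i(⟦M⟧\gamma)) & ⟦\mathsf{case}\ M\ \mathsf{of}\ x.P_1;\,x.P_2⟧\gamma&=\hat f(⟦M⟧\gamma)
\end{aligned}
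$$
In the last clause, $f(\iota_i\,a)=⟦P_i⟧(\gamma,x\mapsto a)$. For programs we omit $\gamma$.

## 3. Proof of Theorem A

**Lemma 1** (termination between ticks). *For every program $M$, either $M\to^0_*v$ for some value $v$, or $M\rightsquigarrow N$ for some $N$.*

*Proof.* Define predicates $V_\tau$ on values of type $\tau$, and $G_\tau$ on programs of type $\tau$, by
$$
\begin{aligned}
G_\tau&=\{M\mid M\rightsquigarrow N\text{ for some }N,\text{ or }M\to^0_*v\text{ for some }v\in V_\tau\},\\
V_1&=\{\langle\rangle\},\\
V_{\tau_1+\tau_2}&=\{\mathsf{in}_i\,N\mid N\in G_{\tau_i}\},\\
V_{\tau_1\times\tau_2}&=\{\langle N_1,N_2\rangle\mid N_1\in G_{\tau_1},\ N_2\in G_{\tau_2}\},\\
V_{\sigma\to\tau}&=\{\lambda x.P\mid P[N/x]\in G_\tau\text{ for all }N\in G_\sigma\},\\
V_\mu&=\{\mathsf{fold}\,N\mid N\text{ is any program of type }\mu'\}.
\end{aligned}
$$
The last clause makes no recursive call, so this is ordinary structural recursion on types. Call the programs in $G_\tau$ *good*. We make two observations.

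* **(a)** If $M\to^0_*N$ and $N$ is good, then $M$ is good.
* **(b)** If $M\in G_\sigma$ and $F[v]$ is good for all $v\in V_\sigma$, then $F[M]$ is good.

For (a), concatenate the reduction sequences. For (b), if $M\rightsquigarrow N$ then $F[M]\rightsquigarrow F[N]$. If instead $M\to^0_*v\in V_\sigma$, then $F[M]\to^0_*F[v]$ and (a) applies.

We now show, by induction on $\Gamma\vdash M:\tau$, that $Ms$ is good for every substitution $s$ of good programs for the variables of $\Gamma$. The lemma follows by taking $\Gamma$ empty.

For a variable this is the assumption on $s$. If $M$ is $\langle\rangle$ or a fold, then $Ms\in V_\tau$ outright. If $M$ is an injection, a pair or an abstraction, then $Ms\in V_\tau$ by the induction hypothesis, used at the substitutions $(s,N/x)$ in the last case.

Otherwise $M=F[M_0]$, where $M_0s$ is good by induction. By (b) we may replace $M_0s$ by a value satisfying $V$. There are four cases.

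* $(\lambda x.P)(Ns)\to^0P[Ns/x]$. The reduct is good by the definition of $V$, since $Ns$ is good by induction.
* $\mathsf{pr}_i\langle N_1,N_2\rangle\to^0N_i$. The reduct is good by the definition of $V$.
* $\mathsf{case}\ (\mathsf{in}_i\,N)\ \mathsf{of}\ x.P_1s;\,x.P_2s\to^0P_i(s,N/x)$. The reduct is good by induction, since $N$ is good.
* $\mathsf{unfold}(\mathsf{fold}\,N)\rightsquigarrow N$.

In the first three cases we conclude by (a). In the fourth, the program is good by definition. ∎

**Lemma 2** (soundness). *For programs, $M\to^k_*N$ implies $⟦M⟧=\delta^k⟦N⟧$.*

*Proof.* Each semantic clause applies a fixed operation to the denotations of the immediate subterms. So induction on $P$ shows that $⟦P⟧\gamma$ depends only on the values of $\gamma$ at the free variables of $P$, and that $⟦P[N/x]⟧\gamma=⟦P⟧(\gamma,x\mapsto⟦N⟧)$ for every program $N$.

It suffices to treat a single step, by induction on its derivation. The contractions for application and case preserve denotations by this substitution equation and (2). The projection case is immediate. For the fourth contraction,
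$$⟦\mathsf{unfold}(\mathsf{fold}\,N)⟧=\theta(\mathsf{next}\,⟦N⟧)=\delta⟦N⟧.$$

For the frame rule, $⟦F[M]⟧=h⟦M⟧$, where $h$ is $\mathrm{ev}_a$, $\pi_i$, $\hat f$ or $\theta_{\mu'}$ and depends only on $F$. By (2) and (3), each of these four maps satisfies $h(\theta u)=\theta(\triangleright h\,u)$. Taking $u=\mathsf{next}\,x$ gives
$$h(\delta x)=\delta(h\,x).\tag{4}$$
Hence $⟦M⟧=\delta^j⟦N⟧$ implies $⟦F[M]⟧=\delta^j⟦F[N]⟧$. ∎

**Proof of Theorem A.** Both directions are by induction on $k$, for all $M$ at once.

Suppose $M\Rightarrow^k\langle\rangle$. If $k=0$, apply Lemma 2. If $k=j+1$, then $M\rightsquigarrow N$ and $\triangleright(N\Rightarrow^j\langle\rangle)$ for some $N$. The induction hypothesis, applied under $\triangleright$, gives $\triangleright(⟦N⟧=\delta^j(\eta\,{*}))$. By Lemma 2 and (1), $⟦M⟧=\delta⟦N⟧=\delta^k(\eta\,{*})$.

Conversely, suppose $⟦M⟧=\delta^k(\eta\,{*})$. The only value of type $1$ is $\langle\rangle$, so Lemma 1 leaves two cases.

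* $M\to^0_*\langle\rangle$. By Lemma 2, $\eta\,{*}=\delta^k(\eta\,{*})$. So $k=0$ by (1), and $M\Rightarrow^0\langle\rangle$.
* $M\rightsquigarrow N$. By Lemma 2, $\delta⟦N⟧=\delta^k(\eta\,{*})$. By (1), $k=j+1$ for some $j$, and $\triangleright(⟦N⟧=\delta^j(\eta\,{*}))$. The induction hypothesis, applied under $\triangleright$, gives $\triangleright(N\Rightarrow^j\langle\rangle)$. Hence $M\Rightarrow^k\langle\rangle$. ∎

The proof is constructive and never removes a $\triangleright$. It therefore gives the internal equivalence with the clock free, including the cases where both sides are non-standard truth values such as $\triangleright^n0$.

*Remark.* Lemma 1 at type $1$ is already implicit in Theorem A. At the first stage of the topos of trees, $L1$ has just two elements, $\eta\,{*}$ and $\delta(\eta\,{*})$. There the cases $k=0$ and $k=1$ of the theorem give the two alternatives of the lemma.

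## 4. Ordinary convergence and execution

From now on we use three standard principles of clock quantification in GDTT [B+].

* **(C1)** $\forall\kappa.\triangleright A$ implies $\forall\kappa.A$. This is the operation $\mathsf{force}$.
* **(C2)** If $\kappa$ is not free in $A$, then $\forall\kappa.A$ implies $A$. This is instantiation at the clock constant $\kappa_0$, which we assume as in [MP].
* **(C3)** $\forall\kappa.\Sigma(m:\mathbb N).B$ implies $\Sigma(m:\mathbb N).\forall\kappa.B$. Indeed, by the clock irrelevance axiom, the witness at any $\kappa$ equals the witness at $\kappa_0$.

Lemma 1 mentions no clock, so its case distinction can be made outside $\forall\kappa$.

**Corollary 3** ([MP, Corollary 6.1]). *For a program $M:1$, we have $M\to^k_*\langle\rangle$ iff $\forall\kappa.\ ⟦M⟧=\delta^k(\eta\,{*})$.*

*Proof.* Left to right is Lemma 2. For the converse, use induction on $k$ and Lemmas 1 and 2 as before. If $M\to^0_*\langle\rangle$, then $k=0$ by (1) and (C2). If $M\rightsquigarrow N$, then likewise $k=j+1$ and $\forall\kappa.\triangleright(⟦N⟧=\delta^j(\eta\,{*}))$. By (C1) and the induction hypothesis, $N\to^j_*\langle\rangle$. Hence $M\to^k_*\langle\rangle$. ∎

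The syntax–semantics relation is used once more in [MP], to show that denotations of type $1+1$ can be executed. They define a function $\mathsf{runstep}$ on $\forall\kappa.⟦1+1⟧$, which by construction satisfies
$$\mathsf{runstep}(\Lambda\kappa.\,\eta(\iota_i\,y))=\iota_1(\iota_i\,{*}),\qquad \mathsf{runstep}(\Lambda\kappa.\,\delta y)=\iota_2(\Lambda\kappa.\,y).$$
The function $\mathsf{exec}\ n$ iterates $\mathsf{runstep}$ at most $n+1$ times, stopping at the first result in the left summand.

**Corollary 4** ([MP, Proposition 7.1]). *For a program $M:1+1$, we have $\mathsf{exec}\ n\ (\Lambda\kappa.⟦M⟧)=\iota_1(\iota_1\,{*})$ iff $M\to^k_*\mathsf{in}_1\,N$ for some $N$ and some $k\le n$.*

*Proof.* By Lemma 2, $\mathsf{runstep}$ sends $\Lambda\kappa.⟦M⟧$ to $\iota_1(\iota_i\,{*})$ if $M\to^0_*\mathsf{in}_i\,N$, and to $\iota_2(\Lambda\kappa.⟦N⟧)$ if $M\rightsquigarrow N$. Right to left follows by induction on $k$. By Lemma 1 one of these two cases always applies, so left to right follows by induction on $n$. ∎

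## 5. Proof of Theorem B

A program $P:1$ *converges* if $P\to^k_*\langle\rangle$ for some $k$. The appendix checks that this agrees with the big-step definition in [MP]. Terms $\Gamma\vdash M,N:\tau$ are *contextually equivalent* if $C[M]$ converges iff $C[N]$ converges, for every closed context $C$ of type $1$ with one hole of type $(\Gamma,\tau)$.

The relation $\approx$ in the statement of Theorem B is itself defined by guarded recursion, so this section does use Löb induction.

### The relation

For relations $R$ and $S$, write $f\,(R\to S)\,g$ if $x\,R\,y$ implies $f x\ S\ g y$. The relation $R+S$ relates left injections by $R$, right injections by $S$, and nothing else. Using a delayed substitution, define $u\ (\triangleright R)\ v$ to be $\triangleright[x\leftarrow u,y\leftarrow v].\ x\,R\,y$. We need only three consequences of the GDTT rules.

* **(D1)** $\mathsf{next}\,x\ (\triangleright R)\ \mathsf{next}\,y$ iff $\triangleright(x\,R\,y)$.
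* **(D2)** $\triangleright(f\,(R\to S)\,g)$ implies $\triangleright f\ (\triangleright R\to\triangleright S)\ \triangleright g$.
* **(D3)** $\triangleright\mathsf{next}=\mathsf{next}$ as maps $\triangleright A\to\triangleright\triangleright A$.

Here (D1) is the β-rule for delayed substitutions, and (D2) is dependent later application followed by that rule. For (D3), the commutation and η-rules give $\mathsf{next}[x\leftarrow u].\,\mathsf{next}\,x=\mathsf{next}(\mathsf{next}[x\leftarrow u].\,x)=\mathsf{next}\,u$.

Following [MP], lift a relation $R$ to $LR$ by
$$
\begin{aligned}
\eta\,a\ (LR)\ \eta\,b&\quad\text{iff}\quad a\,R\,b,\\
\eta\,a\ (LR)\ \theta v&\quad\text{iff}\quad\theta v=\delta^n(\eta\,b)\text{ and }a\,R\,b\text{ for some }n,b,\\
\theta u\ (LR)\ \eta\,b&\quad\text{iff}\quad\theta u=\delta^m(\eta\,a)\text{ and }a\,R\,b\text{ for some }m,a,\\
\theta u\ (LR)\ \theta v&\quad\text{iff}\quad u\ (\triangleright LR)\ v.
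\end{aligned}
$$
The relation $\approx_\tau$ on $⟦\tau⟧$ is componentwise at products, and otherwise
$$
{\approx_1}=L(=),\quad{\approx_{\tau_1+\tau_2}}=L({\approx_{\tau_1}}+{\approx_{\tau_2}}),\quad{\approx_{\sigma\to\tau}}=({\approx_\sigma}\to{\approx_\tau}),\quad{\approx_\mu}=\triangleright{\approx_{\mu'}}.
$$
Finally, $f\approx_{\Gamma,\tau}g$ means that $f\gamma\approx_\tau g\gamma'$ whenever $\gamma$ and $\gamma'$ are pointwise related.

We make two observations. First, the last clause for $LR$ and (D1) give
$$\delta x\ (LR)\ \delta y\quad\text{iff}\quad\triangleright(x\ (LR)\ y).\tag{5}$$
It follows that $x\ (LR)\ y$ holds iff one of the following does:

* **(I)** $x=\delta^m(\eta\,a)$ and $y=\delta^n(\eta\,b)$, with $a\,R\,b$;
* **(II)** $x=\theta u$ and $y=\theta v$, with $u\ (\triangleright LR)\ v$.

Indeed, (II) is the last clause, and the first three clauses are (I) with $m=0$ or $n=0$. The remaining instances of (I) are related by repeated use of $\mathsf{next}$ and (5).

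Second, (D3) gives $\triangleright\delta=\triangleright\theta\circ\mathsf{next}=\mathsf{next}\circ\theta$. Therefore
$$\delta(\theta v)=\theta(\triangleright\delta\,v),\qquad\qquad\delta_\mu=\triangleright\delta_{\mu'}.\tag{6}$$

### Congruence

**Lemma 5.** *At every closed type $\tau$:*

1. *if $u\ (\triangleright{\approx})\ v$, then $\theta u\approx\theta v$;*
2. *if $x\approx y$, then $x\approx\delta y$ and $\delta x\approx y$.*

*Proof.* Use Löb induction on the whole statement, and then induction on $\tau$. The two halves of part 2 are symmetric, so we treat the first.

*Unit and sums.* Part 1 is the last clause for $LR$. For part 2, in case (I) increase $n$ by one. In case (II), the Löb hypothesis and (D2), for the pair $(\mathrm{id},\delta)$, give $u\ (\triangleright{\approx})\ \triangleright\delta\,v$. Hence $\theta u\approx\theta(\triangleright\delta\,v)=\delta(\theta v)$ by (6).

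*Functions.* Let $a\approx b$. The pair $(\mathrm{ev}_a,\mathrm{ev}_b)$ sends related functions to related results. So (D2) and the induction hypothesis give $\theta(\triangleright\mathrm{ev}_a\,u)\approx\theta(\triangleright\mathrm{ev}_b\,v)$, which by (3) is $(\theta u)\,a\approx(\theta v)\,b$. For part 2, the induction hypothesis and (4) give $x\,a\approx\delta(y\,b)=(\delta y)\,b$.

*Products.* Argue in the same way with the pairs $(\pi_i,\pi_i)$.

*Recursive types.* We have ${\approx_\mu}=\triangleright{\approx_{\mu'}}$, $\theta_\mu=\triangleright\theta_{\mu'}$ and $\delta_\mu=\triangleright\delta_{\mu'}$. So both parts follow by (D2) from the Löb hypothesis at $\mu'$. ∎

**Lemma 6.** *If $⟦M⟧\approx_{\Gamma,\tau}⟦N⟧$, then $⟦C[M]⟧\approx⟦C[N]⟧$ for every well-typed context $C$ with a hole of type $(\Gamma,\tau)$.*

*Proof.* We check that each semantic clause sends related inputs to related outputs. For $\mathsf{fold}$, use $\mathsf{next}$ and (D1). For $\mathsf{unfold}$, use Lemma 5(1). For every other clause except $\mathsf{case}$, this is the definition of $\approx$.

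For $\mathsf{case}$ we need that $f\,(R\to{\approx})\,g$ implies $\hat f\,(LR\to{\approx})\,\hat g$. Use Löb induction, and let $x\ (LR)\ y$.

* In case (I), (2) and (4) give $\hat f x=\delta^m(f\,a)$ and $\hat g\,y=\delta^n(g\,b)$. These are related by Lemma 5(2).
* In case (II), (2) gives $\hat f x=\theta(\triangleright\hat f\,u)$ and $\hat g\,y=\theta(\triangleright\hat g\,v)$. These are related by the Löb hypothesis, (D2) and Lemma 5(1).

Induction on terms now gives $⟦P⟧\approx⟦P⟧$ for every $P$. The lemma follows by induction on $C$, using this fact for the subterms that do not contain the hole. ∎

**Proof of Theorem B.** Suppose $C[M]\to^n_*\langle\rangle$. Lemmas 2 and 6 give $\forall\kappa.\ \delta^n(\eta\,{*})\approx_1⟦C[N]⟧$. So it suffices to show, by induction on $n$, that every program $P:1$ with $\forall\kappa.\ \delta^n(\eta\,{*})\approx_1⟦P⟧$ converges.

If $n=0$, case (II) is impossible. So for each $\kappa$ we have $⟦P⟧=\delta^m(\eta\,{*})$ for some $m$. By (C3) and Corollary 3, $P$ converges.

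If $n=j+1$, apply Lemma 1. If $P\to^0_*\langle\rangle$, we are done. If $P\rightsquigarrow Q$, then $⟦P⟧=\delta⟦Q⟧$, and (5) and (C1) give $\forall\kappa.\ \delta^j(\eta\,{*})\approx_1⟦Q⟧$. So $Q$ converges by induction, and hence so does $P$.

The implication from $C[N]$ to $C[M]$ is proved in the same way, with the two sides of $\approx_1$ exchanged. ∎

## Appendix: routine facts about the definitions

**Existence of the model.** Guarded fixed points are unique. Indeed, if $x=f(\mathsf{next}\,x)$ and $y=f(\mathsf{next}\,y)$, then $\triangleright(x=y)$ implies $x=y$, and Löb induction applies.

Let $\rho$ assign small types to type variables. Define $⟦\tau⟧\rho$ by recursion on $\tau$, using $⟦\alpha⟧\rho=\rho(\alpha)$ and the clauses of §2 for $1$, $+$, $\times$ and $\to$. Let $⟦\mu\alpha.\tau⟧\rho$ be the unique solution in the universe of the guarded equation
$$X=\triangleright⟦\tau⟧(\rho,\alpha\mapsto X).$$
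Induction on $\tau$ shows that $⟦\tau⟧\rho$ depends only on the values of $\rho$ at the free variables of $\tau$, and that $⟦\tau[\sigma/\beta]⟧\rho=⟦\tau⟧(\rho,\beta\mapsto⟦\sigma⟧)$ for closed $\sigma$. In the case of a recursive type, the induction hypothesis says that the two sides solve the same guarded equation. Taking $\sigma=\mu$ gives $⟦\mu⟧=\triangleright⟦\mu'⟧$.

The family $\theta_\tau$ is defined by $\mathsf{fix}$ and recursion on $\tau$. The only non-structural call in (3) is to $\theta_{\mu'}$, and it occurs under $\triangleright$.

**Big-step evaluation.** Written with frames, the big-step rules of [MP] are:

* $v\Downarrow^0v$;
* if $M\Downarrow^iw$, $F[w]\to^jN$ is a contraction, and $N\Downarrow^lv$, then $F[M]\Downarrow^{i+j+l}v$.

We claim that $M\Downarrow^kv$ iff $M\to^k_*v$. Left to right is by induction on the derivation.

For the converse it suffices to show that $M\to^jN$ and $N\Downarrow^lv$ imply $M\Downarrow^{j+l}v$. Use induction on the step. For a contraction $F[w]\to^jN$, apply the second rule with $w\Downarrow^0w$. For a step $F[M_0]\to^jF[N_0]$, the derivation of $F[N_0]\Downarrow^lv$ must end with the second rule. Apply the induction hypothesis to its first premise, and then apply the rule again.
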